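# Stability and convergence of the closest point method on closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closest point method of Ruuth and Merriman solves PDEs on a surface by Cartesian finite differences and polynomial interpolation. To our knowledge, its convergence has been proved only for one elliptic variant on plane curves. We prove that the standard explicit, implicit and method-of-lines versions, with interpolation of odd degree at least three, are stable in the maximum norm on every smooth closed submanifold of $\mathbb R^d$. The bound is uniform in time and holds up to and including the Cartesian CFL limit. We deduce full-order error estimates for elliptic, parabolic and eigenvalue problems. The proof rests on a property of the interpolation kernel. This kernel changes sign, but its Fourier transform does not.

## 1. Introduction

### 1.1 The schemes

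Let $\Gamma\subset\mathbb R^d$ be a smooth, compact, connected submanifold without boundary, of dimension $1\le m<d$. Let $\mathrm{cp}$ be the closest point map, which is smooth in a tubular neighbourhood of $\Gamma$. Norms without a subscript are maximum norms or the induced operator norms.

On the grid $h\mathbb Z^d$, let $L_h$ be the centred difference Laplacian of order $2r$. The symbol of $-L_1$ is
$$
\omega(\xi)=\sum_{i=1}^d\sum_{n=1}^r\frac{2\,(2\sin(\xi_i/2))^{2n}}{n^2\binom{2n}{n}}=|\xi|^2+O(|\xi|^{2r+2}).
$$
It vanishes exactly on $2\pi\mathbb Z^d$. It is maximal exactly on $\xi_*+2\pi\mathbb Z^d$, where $\xi_*=(\pi,\dots,\pi)$. The case $r=1$ is the usual $(2d+1)$-point Laplacian.

For $p=2q+1$, let $\varphi_p$ be the cardinal function of piecewise Lagrange interpolation on $\mathbb Z$ that uses the nodes $n-q,\dots,n+q+1$ on $[n,n+1]$. Put $\ell_p(z)=\prod_i\varphi_p(z_i)$. For a grid function $U$ and $v\in C(\Gamma)$ define
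$$
I_pU(y)=\sum_{x\in h\mathbb Z^d}\ell_p\Big(\frac{y-x}h\Big)U(x)\quad(y\in\Gamma),\qquad Jv(x)=v(\mathrm{cp}\,x).
$$
Then $E_p=JI_p$ is the *closest point extension matrix*.

Fix $\lambda>0$ and set $\tau=\lambda h^2$ and $\gamma=1/\tau$. Each scheme below has an iteration matrix $G=XY$ and a discrete Laplace–Beltrami operator $M=(G-1)/\tau$.

| Scheme | $X$ | $Y$ | $M$ |
|---|---|---|---|
| A | $J$ | $I_p(1+\tau L_h)$ | $E_pL_h-\gamma(1-E_p)$ |
| B | $(1+\tau L_h)J$ | $I_p$ | $L_hE_p-\gamma(1-E_p)$ |
| C | $J$ | $I_3+\tau I_1L_h$ | $E_1L_h-\gamma(1-E_3)$ |

The unknowns live on any band of nodes within distance $O(h)$ of $\Gamma$ that contains all nodes read by $Y$. In B, values just outside the band are supplied by $J$, as usual.

In A, the matrix $G=E_p(1+\tau L_h)$ is the time step of Ruuth and Merriman [RM], and $M$ is the operator of von Glehn, März and Macdonald [GMM]. For $r=1$ and $\gamma=2d/h^2$, scheme B is the implicit closest point operator $\operatorname{diag}L_h+(L_h-\operatorname{diag}L_h)E_p$ of Macdonald and Ruuth [MR, MBR]. Scheme C is due to Chen and Macdonald [CM].

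**Standing assumptions.** The degree $p$ is odd, $p\ge2r+1$, and $\lambda\max\omega\le2$. For scheme C we take $r=1$, $p=3$ and $d\le3$.

For $r=1$ the condition on $\lambda$ reads $\tau\le h^2/(2d)$, or $\gamma\ge2d/h^2$. It therefore includes the parameter recommended in [MR, GMM, CM].

### 1.2 Previous results

Consistency of the embedding is well understood [RM, MM]. The continuous penalised equations are equivalent to the surface equations [MBR, GMM]. These arguments use the idempotence of the exact extension. As noted in [GMM], the matrix $E_p$ is not idempotent, and discrete stability was examined there numerically. Convergence of the discrete eigenvalues was observed numerically in [MBR].

The best convergence theorem we know is that of Chen and Macdonald [CM, §3.3]; see also [C]. It gives second-order convergence in the maximum norm for scheme C with $\gamma=4/h^2$, applied to $cu-\Delta_\Gamma u=f$ on **a closed curve in $\mathbb R^2$**. The proof shows that $c-M$ is an M-matrix.

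That argument does not extend to $\mathbb R^3$. At a cell centre, the corners of the tricubic stencil have weight $-16^{-3}$, and $E_1L_h$ does not reach them. Beale [Be] meets a similar obstruction for another Cartesian method. Error estimates exist for variational relatives such as [DER], but they rely on a coercive bilinear form and do not apply to A–C.

### 1.3 New results

**Theorem 1 (stability).** There are $h_0>0$ and a constant $C_*=C_*(d,p,r,\lambda)$, the latter independent of $\Gamma$, such that for $h\le h_0$
$$
\|G^n\|\le C_*,\qquad \|e^{tM}\|\le C_*,\qquad \|(1-tM)^{-n}\|\le C_*\qquad(n\ge0,\ t\ge0).
$$
Moreover $\|(\zeta-M)^{-1}\|\le C/|\zeta|$ for $\operatorname{Re}\zeta>0$, with $C$ independent of $h$ and $\zeta$.

**Theorem 2 (convergence).** The following hold for all sufficiently small $h$, with constants independent of $h$ and $\Delta t$.

(a) Let $c>0$, $u\in C^{2r+2}(\Gamma)$ and $f=cu-\Delta_\Gamma u$. Then $(c-M)U=Jf$ has a unique solution, and
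$$\|I_pU-u\|\le Ch^{2r}\|u\|_{C^{2r+2}}.$$

(b) Let $u$ be a smooth solution of $u_t=\Delta_\Gamma u+f$ on $[0,t_*]$. Put $t_n=n\Delta t$ and $U^0=Ju(0)$, and let
$$\frac{U^{n+1}-U^n}{\Delta t}=MU^{n+\theta}+Jf(t_{n+\theta}),$$
where either $\theta=0$ and $\Delta t\le\tau$, or $\theta=1$ and $\Delta t\le1$. Then
$$\|I_pU^n-u(t_n)\|\le C(\Delta t+h^{2r})\qquad(t_n\le t_*).$$
If $f=0$, the constant is independent of $t_*$.

(c) Let $g$ be smooth and let $u$ be a smooth solution of $u_t=\Delta_\Gamma u+g(u)$ on $[0,t_*]$. The Ruuth–Merriman iteration
$$U^{n+1}=E_p\big(U^n+\tau L_hU^n+\tau g(U^n)\big),\qquad U^0=Ju(0),$$
satisfies $\|I_pU^n-u(n\tau)\|\le Ch^2$ for $n\tau\le t_*$.

**Theorem 3 (spectrum).** Let $\mathcal O\subset\mathbb C$ be a bounded open set whose boundary contains no eigenvalue of $\Delta_\Gamma$. For small $h$, the eigenvalues of $M$ and of $\Delta_\Gamma$ in $\mathcal O$, counted with algebraic multiplicity, can be matched bijectively with errors $O(h^{2r})$. In particular, $M$ has no spurious eigenvalues in $\mathcal O$.

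Thus the theorem of [CM] extends to surfaces and curves in $\mathbb R^3$. Schemes A and B converge in every dimension and codimension, at arbitrarily high spatial order.

We do not treat even interpolation degree, manifolds with boundary, or $\lambda\max\omega>2$. The last restriction excludes the diagonal splitting of the fourth-order Laplacian, for which $\gamma h^2=5d/2$, whereas we require $\gamma h^2\ge8d/3$. We do not compute $h_0$.

### 1.4 The idea

Our argument has a parallel in the analysis of a phase field finite element method by Barrett, Deckelnick and Styles [BDS]. They extend the surface solution constantly along fibres and replace $\Gamma$ by a compactly supported weight that is only sampled at nodes. Two properties of the weight drive their proof. A vanishing moment cancels the first-order residual of the extended equation. Also, the weight is a nonnegative power $\cos^{2(q+1)}$, whose high-order zeros allow the sampling error to be controlled by the weighted energy.

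The closest point method can be read in a similar way, with $\ell_p$ as the weight. The moment cancellation also holds here. The second property fails in physical space, but it has a counterpart in frequency space: $\widehat\varphi_p$ is $\sin^{2(q+1)}(\xi/2)$ times a positive function. Hence resampling on a plane never increases the sum of the absolute Fourier coefficients. Moreover, a mode of small frequency $\rho$ leaks only $O(\rho^4)$ into other modes, while diffusion removes an amount of order $\rho^2$.

Section 2 proves these facts and Section 3 gives a renewal identity. Section 4 obtains maximum-norm bounds on planes, uniformly in their position relative to the grid. Section 5 passes to $\Gamma$, comparing it with its tangent planes for only a fixed number of steps. Sections 6 and 7 prove Theorems 2 and 3.

## 2. The kernel

We study the operators $T_h=YX$ and $A_h=(T_h-1)/\tau$ on $C(\Gamma)$. The norms of $X$ and $Y$ are bounded in terms of $d,p,r,\lambda$, and
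$$
G^{n+1}=XT_h^nY,\qquad MX=XA_h,\qquad YM=A_hY. \tag{1}
$$
Summation by parts gives
$$
T_hv(y)=\sum_{x\in h\mathbb Z^d}K\Big(\frac{y-x}h\Big)v(\mathrm{cp}\,x),\qquad
K=\begin{cases}\ell_p+\lambda L_1\ell_p&\text{for A and B},\\ \ell_3+\lambda L_1\ell_1&\text{for C}.\end{cases} \tag{2}
$$
The function $K$ is Lipschitz and is supported in some ball $|z|\le\kappa$. Put $C_K=\sup_z\sum_{x\in\mathbb Z^d}|K(z-x)|$.

For every polynomial $Q$ of total degree at most $2r+1$ and all $b,y\in\mathbb R^d$,
$$
\sum_{x\in b+\mathbb Z^d}K(y-x)Q(x)=Q(y)+\lambda\Delta Q(y). \tag{3}
$$
Indeed, $L_1Q=\Delta Q$ and interpolation reproduces $Q$ and $\Delta Q$. For scheme C, note that $\Delta Q$ is affine.

We use $\widehat f(\xi)=\int f(x)e^{-\mathrm i\xi\cdot x}dx$. The positivity in the next lemma is known from the theory of semi-Lagrangian schemes [F, FM]. We include a proof because we need the formula.

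**Lemma 4.** For $p=2q+1$ there are $a_0,\dots,a_q>0$ such that
$$
\widehat\varphi_p(\xi)=\big(2\sin(\xi/2)\big)^{2(q+1)}\sum_{j=0}^q a_j\xi^{-2j-2}. \tag{4}
$$
Consequently $0\le\widehat\ell_p(\xi)\le C\prod_i(1+\xi_i^2)^{-1}$, and
$$
\sum_{k\in\mathbb Z^d}\widehat\ell_p(\xi+2\pi k)=1,\qquad \sum_{k\ne0}\widehat\ell_p(\xi+2\pi k)\le C|\xi|^{p+1}. \tag{5}
$$
Also $\widehat\ell_3\le(5/4)^d\,\widehat\ell_1$.

*Proof.* Write
$$w(x)=x\prod_{j=1}^q(x^2-j^2)=\sum_{j=0}^q(-1)^{q-j}b_jx^{2j+1},\qquad b_j>0.$$
The polynomial pieces of $\varphi_p$ to the right and left of an integer $n$ agree at $n-q,\dots,n+q$. Comparing leading coefficients shows that their difference is $(\delta^{p+1}\varphi_p)(n)\,w(x-n)/p!$, where $\delta^2$ is the centred second difference. Repeated integration by parts therefore gives
$$
\widehat\varphi_p(\xi)=\frac{(-4\sin^2(\xi/2))^{q+1}}{p!}\sum_{j=0}^p\frac{w^{(j)}(0)}{(\mathrm i\xi)^{j+1}}.
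$$
This is (4) with $a_j=(2j+1)!\,b_j/p!$.

The identity in (5) follows from Poisson summation, since $\ell_p(0)=1$ and $\ell_p$ vanishes at all other lattice points. For $d=1$, the inequality follows from (4) when $|\xi|\le\pi$ and is trivial otherwise. For general $d$, use $1-\prod_i\widehat\varphi_p(\xi_i)\le\sum_i(1-\widehat\varphi_p(\xi_i))$.

Finally, (4) gives $\widehat\varphi_3=\widehat\varphi_1\big(\widehat\varphi_1+\frac23\sin^2(\xi/2)\big)$. Summing over $\xi+2\pi\mathbb Z$ shows that $\frac23\sin^2(\xi/2)\le1-\widehat\varphi_1(\xi)^2$. Hence
$$\widehat\varphi_3\le\widehat\varphi_1(1+\widehat\varphi_1-\widehat\varphi_1^{\,2})\le\tfrac54\widehat\varphi_1.\qquad\square$$

Define
$$\Sigma(\xi)=\sum_{k\in\mathbb Z^d}|\widehat K(\xi+2\pi k)|,\qquad [\xi]=\operatorname{dist}(\xi,2\pi\mathbb Z^d).$$

**Lemma 5.** We have $\Sigma\le1$ and, for all $\xi$,
$$
|\widehat K(\xi)-e^{-\lambda|\xi|^2}|+\sum_{k\ne0}|\widehat K(\xi+2\pi k)|\le C|\xi|^4. \tag{6}
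$$
There are $c_0,c_1\in(0,1]$ and a set $\mathcal N$ such that
$$
\Sigma(\xi)\le1-c_0[\xi]^2\qquad(\xi\notin\mathcal N). \tag{7}
$$
Either $\mathcal N$ is empty, or it is the open $\eta$-neighbourhood of $\xi_*+2\pi\mathbb Z^d$. In the second case $0<2\eta\le\pi(\sqrt d-\sqrt{d-1})$, and $|\widehat K|\ge c_1$ within distance $\eta$ of $\{\pm\pi\}^d$.

*Proof.* Put $\mu=\lambda\omega(\xi)\in[0,2]$. For A and B we have $\widehat K=(1-\mu)\widehat\ell_p$, so $\Sigma=|1-\mu|$.

For C we have $\widehat K=\widehat\ell_3-\mu\widehat\ell_1$. Set $\alpha_k=\widehat\ell_3(\xi+2\pi k)$, $\beta_k=\widehat\ell_1(\xi+2\pi k)$ and $\vartheta=(5/4)^d$. Then $\vartheta<2$ because $d\le3$, and $\beta_k\ge\alpha_k/\vartheta$. By (5),
$$
\Sigma=1+\mu-2\sum_k\min(\alpha_k,\mu\beta_k)\le1+\mu-2\min(1,\mu/\vartheta).
$$

In all cases, therefore, $\Sigma\le1$, with strict inequality when $0<\mu<2$. Estimate (6) follows from (5) and $\omega=|\xi|^2+O(|\xi|^4)$ when $|\xi|\le1$, and is trivial otherwise. It implies (7) near $2\pi\mathbb Z^d$. The function $\Sigma$ is continuous and periodic. So if $\lambda\max\omega<2$, compactness gives (7) with $\mathcal N=\emptyset$.

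If $\lambda\max\omega=2$, then $\mu=2$ exactly on $\xi_*+2\pi\mathbb Z^d$. On $\{\pm\pi\}^d$ the value of $\widehat K$ is $-\widehat\ell_p$ or $\widehat\ell_3-2\widehat\ell_1$, and both are strictly negative. Choose $\eta$ and $c_1$ by continuity, and then $c_0$ by compactness. $\square$

## 3. A renewal identity

Summable sequences $R=(R_n)_{n\ge0}$ of bounded operators on a Banach space form a Banach algebra, with the Cauchy product and the norm $\|R\|_1=\sum_n\|R_n\|$. Powers of sequences refer to this product.

Given bounded operators $T,H$ and integers $a,N\ge1$, define
$$
F_n=\begin{cases}T^n,&n<N,\\ H^{n-N+a}T^N,&n\ge N,\end{cases}
\qquad
R_n=\begin{cases}0,&n<N,\\ (1-H^a)T^N,&n=N,\\ (T-H)H^{n-N-1+a}T^N,&n>N.\end{cases} \tag{8}
$$

**Lemma 6.** Suppose that $R$ is summable and has spectral radius less than one. Then $Z=\sum_{j\ge0}R^j$ is summable and
$$
T^n=\sum_{j=0}^nF_{n-j}Z_j. \tag{9}
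$$

*Proof.* For $n\ge N$ write $T^n=T^{n-N}(1-H^a)T^N+T^{n-N}H^aT^N$. In the last term insert
$$T^{n-N}=H^{n-N}+\sum_{j=0}^{n-N-1}T^{n-N-1-j}(T-H)H^j.$$
This yields $T^n=F_n+\sum_{j\le n}T^{n-j}R_j$, which is trivially true for $n<N$ as well. Thus the sequence $(T^n)$ times $1-R$ equals $F$. Multiply on the right by $Z$; each coefficient involves only finite sums. $\square$

## 4. Planes

Let $V\subsetneq\mathbb R^d$ be a nonzero subspace with orthogonal projection $P$, and let $b\in\mathbb R^d$. On bounded continuous functions on $V$ define
$$
Tv(y)=\sum_{x\in b+\mathbb Z^d}K(y-x)v(Px),\qquad H=e^{\lambda\Delta_V}.
$$
In this section **every operator norm includes a supremum over $(V,b)$**. Equivalently, the operators act on the $\ell^\infty$ direct sum of all these spaces. Constants depend only on $d,p,r,\lambda$.

Write $\operatorname{osc}_s v$ for the supremum of $|v(y)-v(y')|$ over pairs of points at distance at most $s$.

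**Proposition 7.** There are $C_0$ and a sequence $\varepsilon_n\to0$ such that, for all $V,b,n,v$,
$$\|T^nv\|\le C_0\|v\|,\qquad \operatorname{osc}_1(T^nv)\le\varepsilon_n\|v\|.$$

### 4.1 Estimates in the Wiener norm

Let $e_\xi(y)=e^{\mathrm i\xi\cdot y}$ for $\xi,y\in V$. Let $\mathcal W$ be the space of countable sums $v=\sum c_\xi e_\xi$ with $\|v\|_{\mathcal W}=\sum|c_\xi|<\infty$. The coefficients are uniquely determined by $v$, and $\|v\|\le\|v\|_{\mathcal W}$. A bounded operator $B$ on $\mathcal W$ has norm $\|B\|_{\mathcal W}=\sup_\xi\|Be_\xi\|_{\mathcal W}$.

For $\xi\in V$ we have $\xi\cdot Px=\xi\cdot x$. Poisson summation therefore gives the absolutely convergent series
$$
Te_\xi=\sum_{k\in\mathbb Z^d}e^{-2\pi\mathrm ik\cdot b}\,\widehat K(\xi+2\pi k)\,e_{P(\xi+2\pi k)}. \tag{10}
$$

**Lemma 8.**

(i) $\|T\|_{\mathcal W}\le1$ and $\|H\|_{\mathcal W}\le1$.

(ii) $\|(T-H)H^n\|_{\mathcal W}+\|(T-H)H^n\|\le Cn^{-2}$ for $n\ge1$.

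(iii) For each fixed $a$, $\|(1-H^a)T^N\|_{\mathcal W}\to0$ as $N\to\infty$.

*Proof.* Part (i) follows from (10), $\Sigma\le1$ and $He_\xi=e^{-\lambda|\xi|^2}e_\xi$.

(ii) By (6), $\|(T-H)H^ne_\xi\|_{\mathcal W}\le C|\xi|^4e^{-n\lambda|\xi|^2}\le Cn^{-2}$. By (3), $T$ and $H$ agree on cubic polynomials on $V$. Taylor's formula then gives $\|(T-H)v\|\le C\|\nabla^4v\|$. Combine this with $\|\nabla^4H^nv\|\le Cn^{-2}\|v\|$.

(iii) On bounded functions of $\xi\in V$ define the positive operator
$$
S\phi(\xi)=\sum_k|\widehat K(\xi+2\pi k)|\,\phi\big(P(\xi+2\pi k)\big).
$$
It satisfies $S1\le1$. Iterating (10) shows that
$$
\|(1-H^a)T^Ne_\xi\|_{\mathcal W}\le S^N\psi(\xi),\qquad\psi(\xi)=1-e^{-a\lambda|\xi|^2}. \tag{11}
$$
Fix $0<\rho\le1$. Put $\epsilon=c_0\rho^2/2$ and $\phi=\mathbf 1_{\{|\xi|>\rho\}}+\epsilon\mathbf 1_{\mathcal N}$. We claim that
$$
S\phi\le(1-c_1\epsilon/2)\,\phi+C\rho^4. \tag{12}
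$$
Note that every $\xi\in\mathcal N$ has $|\xi|\ge[\xi]>\pi\sqrt d-\eta>1$. There are three cases.

*Case 1: $[\xi]\le\rho$.* Choose $k_0$ with $|\xi+2\pi k_0|\le\rho$. Since $P$ is a contraction, the term $k_0$ of $S\phi(\xi)$ vanishes. By (6), applied at $\xi+2\pi k_0$, the remaining terms sum to at most $C\rho^4$.

*Case 2: $[\xi]>\rho$ and $\xi\notin\mathcal N$.* Here $\phi(\xi)=1$. By (7),
$$S\phi(\xi)\le(1+\epsilon)(1-2\epsilon)\le1-\epsilon.$$

*Case 3: $\xi\in\mathcal N$.* Here $\phi(\xi)=1+\epsilon$. The average of $|P\sigma|^2$ over $\sigma\in\{\pm1\}^d$ is $\operatorname{tr}P\le d-1$. Choose $\sigma$ with $|P\sigma|\le\sqrt{d-1}$, and then $k$ with $|\xi+2\pi k-\pi\sigma|<\eta$. We have
$$|P(\xi+2\pi k)|\le\pi\sqrt{d-1}+\eta\le\pi\sqrt d-\eta.$$
So $P(\xi+2\pi k)\notin\mathcal N$, while $|\widehat K(\xi+2\pi k)|\ge c_1$. Hence
$$S\phi(\xi)\le1+\epsilon-c_1\epsilon\le(1-c_1\epsilon/2)(1+\epsilon).$$

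This proves (12). Iteration gives $S^N\phi\le2(1-c_1\epsilon/2)^N+C\rho^2$. Since $\psi\le a\lambda\rho^2+\phi$, estimate (11) yields
$$\limsup_{N\to\infty}\|(1-H^a)T^N\|_{\mathcal W}\le(a\lambda+C)\rho^2.$$
Let $\rho\to0$. $\square$

### 4.2 From the Wiener norm to the maximum norm

Every $B$ in the algebra generated by $T$ and $H$ has the form $Bv(y)=\int v\,d\mu_y$ with finite measures $\mu_y$. Set
$$\|B\|_{\exp}=\sup_y\int e^{|z-y|}\,d|\mu_y|(z).$$
This norm is submultiplicative. It is finite for $H$, and $\|T\|_{\exp}\le C_Ke^\kappa$.

**Lemma 9.** For such $B$ and all $\varrho\ge1$,
$$\|BT\|\le C\varrho^d\|B\|_{\mathcal W}+Ce^{-\varrho}\|B\|_{\exp}.$$

*Proof.* Let $K_x$ be the restriction of $K(\cdot-x)$ to $V$. Since $\Sigma\le1$, we have $\int|\widehat K|\le(2\pi)^d$. Fourier inversion gives
$$K_x=(2\pi)^{-d}\int_{\mathbb R^d}\widehat K(\xi)e^{-\mathrm i\xi\cdot x}e_{P\xi}\,d\xi.$$
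By Fubini's theorem, $|BK_x(y)|\le\|B\|_{\mathcal W}$.

Fix $y\in V$ and split $Tv=\sum_xv(Px)K_x$ according to whether $|x-y|\le\varrho+\kappa$. The first part has at most $C\varrho^d$ terms. The second part is bounded by $C_K\|v\|$ and vanishes within distance $\varrho$ of $y$. Apply $B$ to each part and evaluate at $y$. $\square$

The factor $\varrho^d$ is removed by a spectral radius argument, in the spirit of the proofs of Wiener-type lemmas by Hulanicki [H] and Brandenburg [Br].

*Proof of Proposition 7.* By Lemma 8 we can fix first $a$ and then $N$ so that the sequence (8) satisfies
$$\sum_n\|R_n\|_{\mathcal W}\le\tfrac12.$$
For an integer $l\ge1$, let $R^{[l]}$ be obtained from $R$ by setting the entries with $n>N+l$ to zero. By Lemma 8(ii), $R$ is also summable in the maximum norm, and
$$
\|R-R^{[l]}\|_1\le C/l. \tag{13}
$$

Every entry of $R^{[l]}$ ends with a factor $T$. Removing this factor from the last term of the product, we can write the $n$th entry of $(R^{[l]})^j$ as $B_nT$. Submultiplicativity gives
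$$
\sum_n\|B_n\|_{\mathcal W}\le C2^{-j},\qquad\sum_n\|B_n\|_{\exp}\le e^{C_1jl}.
$$
For the second bound, note that $R^{[l]}$ has at most $l+1$ nonzero entries, each a difference of two products of at most $N+a+l$ factors $T$ or $H$. Lemma 9 with $\varrho=(C_1+1)jl$ now gives
$$
\|(R^{[l]})^j\|_1\le C(jl)^d\,2^{-j}\qquad(j,l\ge1). \tag{14}
$$

Let $s$ be the spectral radius of $R$ for $\|\cdot\|_1$, and suppose that $s>1/2$. Choose $\alpha>0$ with $e^{d\alpha}<2s$, and then $s_1$ with $s<s_1<se^\alpha$. There is $C'$ such that $\|R^j\|_1\le C's_1^j$ for all $j\ge0$.

Expand $(R^{[l]})^j=(R+(R^{[l]}-R))^j$. A product containing $i$ factors $R^{[l]}-R$ contains at most $i+1$ blocks of powers of $R$. By (13),
$$
\|(R^{[l]})^j-R^j\|_1\le C'\big[(s_1+CC'/l)^j-s_1^j\big].
$$
Take $l=\lceil e^{\alpha j}\rceil$. The right side is then $O(js_1^je^{-\alpha j})$. Combining this with (14) and taking $j$th roots, we obtain
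$$s\le\max\big(e^{d\alpha}/2,\ s_1e^{-\alpha}\big)<s,$$
a contradiction. Hence $s\le1/2$, and Lemma 6 applies.

Since $a$ and $N$ are fixed, the Gaussian gradient estimate gives $\|F_n\|\le C$ and $\operatorname{osc}_1(F_nv)\le C(n+1)^{-1/2}\|v\|$. By (9), the proposition holds with
$$C_0=C\|Z\|_1,\qquad\varepsilon_n=C\sum_{j=0}^n(n-j+1)^{-1/2}\|Z_j\|.$$
Dominated convergence shows that $\varepsilon_n\to0$. $\square$

## 5. Stability on $\Gamma$

Constants may now depend on $\Gamma$, except $C_K$, $C_0$ and $\varepsilon_n$. Oscillations on $\Gamma$ refer to geodesic distance. Put $|v|_j=\sum_{i=1}^j\|\nabla_\Gamma^iv\|$.

The heat semigroup on $\Gamma$, with kernel $p_t$, satisfies for all $t>0$
$$
\|e^{t\Delta_\Gamma}\|\le1,\qquad|e^{t\Delta_\Gamma}v|_j\le C(j)\,t^{-j/2}\|v\|,\qquad\int_\Gamma p_t(y,y')\operatorname{dist}(y,y')\,dy'\le C\sqrt t. \tag{15}
$$
For $t\le1$ these follow from the classical Gaussian bounds on $p_t$ and its derivatives. For $t\ge1$, the derivatives decay exponentially by the spectral gap, and $\Gamma$ has finite diameter.

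### 5.1 Consistency

On $\Gamma$ we have $\Delta(v\circ\mathrm{cp})=\Delta_\Gamma v$ [RM, MM]. At the nodes, which lie off $\Gamma$, this identity has a residual of order $h$. As in [BDS], the moments of the weight cancel it. Indeed, expand $v\circ\mathrm{cp}$ about $y\in\Gamma$ in (2) and use (3). This gives
$$
\|(A_h-\Delta_\Gamma)v\|\le Ch^{2j}|v|_{2j+2}\qquad(1\le j\le r). \tag{16}
$$
In the same way,
$$
\|I_pJv-v\|\le Ch^{2r}|v|_{2r}. \tag{17}
$$

Let $H_h=e^{\tau\Delta_\Gamma}$. We have $\|H_hv-v-\tau\Delta_\Gamma v\|\le\frac12\tau^2\|\Delta_\Gamma^2v\|$. Together with (16), this gives $\|(T_h-H_h)v\|\le Ch^4|v|_4$. Hence, by (15),
$$
\|(T_h-H_h)H_h^n\|\le Cn^{-2}\qquad(n\ge1). \tag{18}
$$
Subdividing a geodesic gives $|v(y)-v(y')|\le(1+\operatorname{dist}(y,y')/h)\operatorname{osc}_hv$. So (15) also implies
$$
\|(1-H_h^a)v\|\le C\sqrt a\,\operatorname{osc}_hv\qquad(a\ge1). \tag{19}
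$$

### 5.2 Comparison with tangent planes

**Lemma 10.** For each $n\ge0$ there is $C(n)$ such that, for all sufficiently small $h$,
$$
\|T_h^{n+1}\|\le C_KC_0+C(n)h,\qquad\operatorname{osc}_h(T_h^{n+1}v)\le\big(C_K\varepsilon_n+C(n)h\big)\|v\|.
$$

*Proof.* Fix $y_0\in\Gamma$. Let $V$ be the tangent space at $y_0$, let $b=-y_0/h$, and let $T$ be the corresponding operator of Section 4. Put $P_h(z)=(\mathrm{cp}(y_0+hz)-y_0)/h$. The derivative of $\mathrm{cp}$ at $y_0$ is $P$, so
$$
|P_h(z)-Pz|\le Ch|z|^2 \tag{20}
$$
when $h|z|$ is small, uniformly in $y_0$.

For $z\in\mathbb R^d$ define
$$w(z)=\sum_xK(z-x)\,v(\mathrm{cp}(y_0+hx)).$$
The sum runs over those $x\in b+\mathbb Z^d$ for which $y_0+hx$ lies in a fixed tubular neighbourhood of $\Gamma$. Then $\|w\|\le C_K\|v\|$ and $\operatorname{Lip}w\le C\|v\|$.

Suppose that $y_0+hy\in\Gamma$ and $|y|\le1$. For $n\ge1$,
$$
T_h^{n+1}v(y_0+hy)=\sum_{x_1,\dots,x_n}K(P_h(y)-x_1)\prod_{i=1}^{n-1}K(P_h(x_i)-x_{i+1})\;w(P_h(x_n)).
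$$
For $n=0$ the right side is $w(P_h(y))$. Replacing every $P_h$ by $P$ gives exactly $T^n(w|_V)(Py)$.

In both sums, nonzero terms have $|x_i|\le1+2\kappa n$. Their number is therefore bounded in terms of $n$. Since $K$ and $w$ are Lipschitz, (20) gives
$$
\big|T_h^{n+1}v(y_0+hy)-T^n(w|_V)(Py)\big|\le C(n)h\|v\|.
$$
Use this at $0$ and at $y$, and apply Proposition 7. $\square$

### 5.3 Proof of Theorem 1

Put $C_2=C_KC_0+1$, and form the sequences (8) from $T_h$ and $H_h$. We choose the parameters in the following order.

1. Choose $a$ with $C_2\sum_{n\ge a}Cn^{-2}\le1/4$, where $C$ is the constant in (18).
2. Choose $N$ with $C\sqrt a\,C_K\varepsilon_{N-1}\le1/8$, where $C$ is the constant in (19).
3. By Lemma 10 and (19), choose $h_0$ so that, for $h\le h_0$, we have $\|T_h^n\|\le C_2$ for $n\le N$ and $\|(1-H_h^a)T_h^N\|\le1/4$.

Then $\|R\|_1\le1/2$, $\|Z\|_1\le2$ and $\|F_n\|\le C_2$. Lemma 6 gives
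$$
\|T_h^n\|\le2C_2\qquad(n\ge0,\ h\le h_0). \tag{21}
$$
By (1), $\|G^n\|\le\max(1,2C_2\|X\|\|Y\|)\le C_*$, with $C_*$ independent of $\Gamma$.

The operators
$$
e^{tM}=e^{-t/\tau}\sum_{j\ge0}\frac{(t/\tau)^j}{j!}G^j,\qquad(1-tM)^{-1}=\frac\tau{t+\tau}\sum_{j\ge0}\Big(\frac t{t+\tau}\Big)^jG^j
$$
are convex combinations of powers of $G$. The same is true of $1+tM$ for $0\le t\le\tau$, and of all products of these operators. Hence all of them have norm at most $C_*$. With $A_h$ in place of $M$, they have norm at most $2C_2$.

It remains to prove the resolvent bound. Let $\operatorname{Re}\zeta>0$ and $z=(1+\tau\zeta)^{-1}$, so that $|z|<1$ and $|\tau z|\le1/|\zeta|$. Put $D_h=(H_h-1)/\tau$. Summing (9) against $\tau z^{n+1}$ gives
$$
(\zeta-A_h)^{-1}=\Big(\tau z\sum_{n<N}z^nT_h^n+z^N(\zeta-D_h)^{-1}H_h^aT_h^N\Big)\sum_{j\ge0}z^jZ_j. \tag{22}
$$
By (15), $\|(H_h-1)H_h^n\|\le C/(n+1)$. Therefore $\|e^{tD_h}\|\le1$ and, with $s=t/\tau$,
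$$\|tD_he^{tD_h}\|\le Cse^{-s}\sum_{n\ge0}\frac{s^n}{(n+1)!}\le C.$$
By the standard characterisation of bounded analytic semigroups [EN, Theorem II.4.6], these two bounds imply $\|(\zeta-D_h)^{-1}\|\le C/|\zeta|$, with a constant depending only on them. So (22) gives $\|(\zeta-A_h)^{-1}\|\le C/|\zeta|$. Finally, (1) gives
$$(\zeta-M)^{-1}=\tau z+zX(\zeta-A_h)^{-1}Y.\qquad\square$$

## 6. Proof of Theorem 2

The discrete problems are uniquely solvable by Theorem 1. In (a) and (b) we use (1) to pass to $C(\Gamma)$.

- For A and C we have $X=J$. Hence $U=Jv$, where $v$ solves the same discrete problem with $A_h$ in place of $M$ and with data $f$ and $u(0)$. Moreover $I_pU-u=I_pJ(v-u)+(I_pJu-u)$.
- For B we have $Y=I_p$. Hence $v=I_pU$ solves that problem with data $I_pJf$ and $I_pJu(0)$.

By (17), it suffices in both cases to estimate $e=v-u$, allowing errors $O(h^{2r})$ in the data.

(a) By (16) and (17), $\|(c-A_h)e\|\le Ch^{2r}\|u\|_{C^{2r+2}}$. Now use $\|(c-A_h)^{-1}\|\le2C_2/c$.

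(b) The error satisfies $e^{n+1}-e^n=\Delta t\,(A_he^{n+\theta}+\chi^n)$, where $\|e^0\|\le Ch^{2r}$ and
$$
\|\chi^n\|\le Ch^{2r}\big(|u(t_{n+\theta})|_{2r+2}+|f(t_{n+\theta})|_{2r}\big)+\int_{t_n}^{t_{n+1}}\|u_{tt}\|\,dt.
$$
By Section 5.3,
$$\|e^n\|\le2C_2\Big(\|e^0\|+\Delta t\sum_{j<n}\|\chi^j\|\Big)\le C(\Delta t+h^{2r}).$$
If $f=0$, then $|u(t)|_{2r+2}$ and $\|u_{tt}(t)\|$ decay exponentially, so $C$ is independent of $t_*$.

(c) First modify $g$ outside a neighbourhood of the range of $u$ so that it is globally Lipschitz. We have $U^n=Jv^n$, where $v^0=u(0)$ and
$$v^{n+1}=T_hv^n+\tau I_pJg(v^n).$$
By (16) and (17), $u(n\tau)$ satisfies this recursion up to $O(\tau h^2)$. By (21),
$$\|e^n\|\le C\tau\sum_{j<n}\big(\|e^j\|+h^2\big).$$
Gronwall's inequality gives $\|e^n\|\le Ch^2$, and (17) gives the stated bound. For small $h$ the iterates stay in the region where $g$ was not modified. $\square$

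## 7. Proof of Theorem 3

The nonzero eigenvalues of $XY$ and $YX$ agree, including algebraic multiplicity. Since $-1/\tau\notin\overline{\mathcal O}$ for small $h$, we may replace $M$ by $A_h$. We follow the pattern of collectively compact approximation [O].

**Step 1: compactness.** Take $\zeta=1$ in (22). By (15),
$$
|(1-D_h)^{-1}H_h^aw|_1\le C\tau\sum_{n\ge1}(1+\tau)^{-n}(n\tau)^{-1/2}\|w\|\le C\|w\|.
$$
So $(1-A_h)^{-1}$ is the sum of an operator of norm $O(\tau)$ and an operator uniformly bounded from $C(\Gamma)$ to $C^1(\Gamma)$. Suppose that $h\to0$ along a sequence and that $v_h$ and $A_hv_h$ are bounded. By the Arzelà–Ascoli theorem, a subsequence of $v_h$ then converges uniformly.

**Step 2: resolvents.** Let $\zeta$ lie in both resolvent sets, let $f$ be smooth, and put $u=(\zeta-\Delta_\Gamma)^{-1}f$. Then
$$
(\zeta-A_h)^{-1}f-u=(\zeta-A_h)^{-1}(A_h-\Delta_\Gamma)u. \tag{23}
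$$
By (16) and density, the resolvents converge strongly on $C(\Gamma)$ wherever they are uniformly bounded. In particular, they do so at $\zeta=1$.

Let $\mathcal C\subset\mathbb C$ be compact and contain no eigenvalue of $\Delta_\Gamma$. We claim that $\|v\|\le C\|(\zeta-A_h)v\|$ for $\zeta\in\mathcal C$ and small $h$. Otherwise, along a sequence $h\to0$, there are unit vectors $v_h$ and points $\zeta_h\to\zeta\in\mathcal C$ with $(\zeta_h-A_h)v_h\to0$. By Step 1 we may assume that $v_h\to v$, with $\|v\|=1$. Passing to the limit in
$$v_h=(1-A_h)^{-1}\big((1-\zeta_h)v_h+o(1)\big)$$
gives $\Delta_\Gamma v=\zeta v$, a contradiction.

For small $h$, the operator $\zeta-A_h$ is a nonzero multiple of the identity plus an operator of finite rank. So it is invertible, with inverse uniformly bounded on $\mathcal C$. In particular, all eigenvalues of $A_h$ in $\mathcal O$ eventually lie in any prescribed small discs about the eigenvalues of $\Delta_\Gamma$.

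**Step 3: multiplicities and rates.** Let $\nu\in\mathcal O$ be an eigenvalue of $\Delta_\Gamma$. Let $\Pi_h$ and $\Pi$ be the Riesz projections of $A_h$ and $\Delta_\Gamma$ for a fixed small circle about $\nu$. By Step 2, $\Pi_h$ and $A_h\Pi_h$ are uniformly bounded, and $\Pi_h\to\Pi$ strongly. The space $\operatorname{ran}\Pi$ is finite-dimensional and consists of smooth eigenfunctions. Hence (23) gives
$$
\|\Pi_hu-u\|\le Ch^{2r}\|u\|\qquad(u\in\operatorname{ran}\Pi). \tag{24}
$$
Thus $\operatorname{rank}\Pi_h\ge\operatorname{rank}\Pi$ for small $h$.

If this inequality were strict along a sequence, there would be unit vectors $v_h\in\operatorname{ran}\Pi_h$ with $\Pi v_h=0$. By Step 1, a subsequence would converge to a unit vector $v$. But then $v=\lim\Pi_hv_h=\Pi v=0$. So the ranks are equal.

Consequently, every eigenvector of $A_h$ with eigenvalue $\nu_h$ inside the circle has the form $\Pi_hu$ with $u\in\operatorname{ran}\Pi$. It satisfies
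$$(\nu_h-\nu)\Pi_hu=\Pi_h(A_h-\Delta_\Gamma)u.$$
By (16) and (24), $|\nu_h-\nu|\le Ch^{2r}$. $\square$

## References

[BDS] J. W. Barrett, K. Deckelnick, V. Styles, *A practical phase field method for an elliptic surface PDE*, arXiv:2002.07504.

[Be] J. T. Beale, *Solving partial differential equations on closed surfaces with planar Cartesian grids*, SIAM J. Sci. Comput. 42 (2020); arXiv:1908.01796.

[Br] L. H. Brandenburg, *On identifying the maximal ideals in Banach algebras*, J. Math. Anal. Appl. 50 (1975).

[C] Y. Chen, *Geometric multigrid and closest point methods for surfaces and general domains*, DPhil thesis, University of Oxford, 2015.

[CM] Y. Chen, C. B. Macdonald, *The closest point method and multigrid solvers for elliptic equations on surfaces*, SIAM J. Sci. Comput. 37 (2015); arXiv:1307.4354.

[DER] K. Deckelnick, C. M. Elliott, T. Ranner, *Unfitted finite element methods using bulk meshes for surface partial differential equations*, SIAM J. Numer. Anal. 52 (2014).

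[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[F] R. Ferretti, *Equivalence of semi-Lagrangian and Lagrange–Galerkin schemes under constant advection speed*, J. Comput. Math. 28 (2010), 461–473.

[FM] R. Ferretti, M. Mehrenberger, *Stability of semi-Lagrangian schemes of arbitrary odd degree under constant and variable advection speed*, Math. Comp. 89 (2020), 1783–1805.

[GMM] I. von Glehn, T. März, C. B. Macdonald, *An embedded method-of-lines approach to solving partial differential equations on surfaces*, arXiv:1307.5657.

[H] A. Hulanicki, *On the spectrum of convolution operators on groups with polynomial growth*, Invent. Math. 17 (1972).

[MBR] C. B. Macdonald, J. Brandman, S. J. Ruuth, *Solving eigenvalue problems on curved surfaces using the closest point method*, J. Comput. Phys. 230 (2011); arXiv:1106.4351.

[MM] T. März, C. B. Macdonald, *Calculus on surfaces with general closest point functions*, SIAM J. Numer. Anal. 50 (2012); arXiv:1202.3001.

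[MR] C. B. Macdonald, S. J. Ruuth, *The implicit closest point method for the numerical solution of partial differential equations on surfaces*, SIAM J. Sci. Comput. 31 (2009).

[O] J. E. Osborn, *Spectral approximation for compact operators*, Math. Comp. 29 (1975).

[RM] S. J. Ruuth, B. Merriman, *A simple embedding method for solving partial differential equations on surfaces*, J. Comput. Phys. 227 (2008), 1943–1961.
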